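\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined
\DeclareMathOperator{\Im}{Im}
\def\ge{\geqslant}
\def\le{\leqslant}

\begin{document}

\title[An elementary proof of the Denisov--Rush theorem]{An elementary proof of the Denisov--Rush theorem\\ on Schur parameters in Steklov's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Denisov and Rush used Riemann--Hilbert analysis to construct Steklov
weights with logarithmically large orthonormal polynomials and with
Schur parameters that have explicit asymptotics. We prove their
theorem directly from the Szeg\H{o} recurrence. The weights we obtain
are uniformly close to a constant, and the asymptotic formula is
exact for all but three of their Schur parameters.
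\end{abstract}

\section{Introduction}

Let $\sigma$ be a probability measure with infinite support on the
unit circle $\mathbb{T}$, and let $\phi_n(z,\sigma)$ be its
orthonormal polynomials with positive leading coefficients. The
reversed polynomials $\phi_n^*(z)=z^n\overline{\phi_n(1/\bar z)}$
obey the Szeg\H{o} recurrence
\begin{equation}\label{recur}
\phi_{j+1}^*=\frac{\phi_j^*-\gamma_jz\phi_j}{(1-|\gamma_j|^2)^{1/2}},
\qquad \phi_0=1,
\end{equation}
where the numbers $\gamma_j$, $|\gamma_j|<1$, are the Schur
parameters of $\sigma$. We need only one other fact about orthogonal
polynomials, the Bernstein--Szeg\H{o} formula
\cite[Section 1.7]{simon}. If $\gamma_0,\ldots,\gamma_{l-1}$ are any
points of the open unit disk and $\phi_l^*$ is computed from
\eqref{recur}, then
\begin{equation}\label{bs}
\frac{d\theta}{2\pi|\phi_l^*(e^{i\theta})|^2}\quad\text{is a
probability measure with Schur parameters }
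\gamma_0,\ldots,\gamma_{l-1},0,0,\ldots
\end{equation}

Steklov's problem asks how large $\phi_n$ can be when the density of
$\sigma$ is bounded away from zero. Rakhmanov \cite{rakh} showed that
the polynomials need not be bounded, and Aptekarev, Denisov and
Tulyakov \cite{adt} found the sharp order $n^{1/2}$. These
constructions say little about the Schur parameters. Denisov and Rush
\cite{dr} gave an example with logarithmic growth in which the
parameters are known asymptotically; see \cite{bes,rush} for later
work on Schur parameters in this problem. Their example is built from
a weight with two jumps, and their proof rests on the
Riemann--Hilbert analysis of Deift, Its and Krasovsky \cite{dik},
including the local parametrices made of confluent hypergeometric
functions. The leading terms in their asymptotics are the real numbers
\begin{equation}\label{main}
m_k=-\frac{i^k}{k}\sum_{s=\pm1}s^k(2k)^{\frac{2i\epsilon s}{\pi}}\,
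\frac{\Gamma\left(1-\frac{i\epsilon s}{\pi}\right)}
{\Gamma\left(\frac{i\epsilon s}{\pi}\right)},\qquad k\ge1 .
\end{equation}
Here we take these numbers themselves as Schur parameters, adjust the
first one, and estimate the recurrence. This gives the following form
of the main theorem of \cite{dr}.

\begin{theorem}\label{th1}
There is $\epsilon_0>0$ such that, for each
$\epsilon\in(0,\epsilon_0]$, one can find a real number
$a_1=m_1+O(\epsilon)$ with the following property. Put $a_k=m_k$ for
$k\ge2$. For every $n\ge1$, the sequence
\begin{equation}\label{param}
\gamma_j^{(n)}=\left\{
\begin{array}{ll}
a_{j+1}, & 0\le j\le n-1,\\
-a_{2n-j}, & n\le j\le 2n-1,\\
0, & j=2n,\\
(-1)^ja_{j-2n}, & 2n+1\le j\le 3n,\\
0, & j>3n
\end{array}\right.
\end{equation}
is the sequence of Schur parameters of a probability measure
$w^{(n)}d\theta$ such that
\begin{equation}\label{stek}
\|2\pi w^{(n)}-1\|_{L^\infty(\mathbb{T})}\lesssim\epsilon
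\end{equation}
and
\begin{equation}\label{growth}
\|\phi_{2n+1}(z,w^{(n)})\|_{L^\infty(\mathbb{T})}\sim1+\epsilon\ln n .
\end{equation}
All the implied constants are absolute.
\end{theorem}

{\bf Remark.} Theorem 1.1 of \cite{dr} asserts that, for small
$\epsilon$ and $n>n_0(\epsilon)$, there is a weight $w$ with
$\|1/w\|_\infty\lesssim1$ and $\|\phi_{2n+1}\|_\infty\ge
c_\epsilon\ln n$, whose parameters are given by \eqref{param} with
each $a_k$ replaced by $m_k$ plus a remainder of size at most
$C_\epsilon k^{-2}$. All of this is contained in Theorem \ref{th1}.
Our remainders vanish unless $j\in\{0,2n-1,2n+1\}$, and one can take
$C_\epsilon=O(\epsilon)$. The weight is not the one used in
\cite{dr}, and we make no claim about the weight with two jumps. If
nothing is asked of the Schur parameters, logarithmic growth goes back
to \cite{amb} and faster growth is possible \cite{den}.

{\bf Remark.} The numbers \eqref{main}, the arrangement of blocks in
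\eqref{param}, and the idea of a cancellation between $z$ and $-z$ are
due to Denisov and Rush. Our estimates use classical devices of
asymptotic integration: Levinson's comparison with a model solution
and the Harris--Lutz transformation \cite{hl,bl}. These were applied
near resonances of Wigner--von Neumann potentials in \cite{ns,sim},
where the solutions behave like powers. What is new here is their use
for the sequence \eqref{main}. Its resonant equation has an elementary
solution (Lemma \ref{res}), and the transfer matrix at any point of
the upper semicircle reduces to one at the resonance (Lemma
\ref{freeze}). \smallskip

We write $f\lesssim g$ or $f=O(g)$ if $|f|\le Cg$ with an absolute
constant $C$, and $f\sim g$ if $f\lesssim g\lesssim f$. For maps, the
symbol $O$ refers to the operator norm. Throughout,
$\beta=\epsilon/\pi$. We take $\epsilon_0$ so small that
$\beta\le1/16$ and each of the finitely many bounds $O(\beta)$ below is
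less than $1/2$. In particular, products and inverses of maps of the
form $I+O(\beta)$ have the same form.

Section 2 states three lemmas and derives the theorem from them. The
two lemmas that involve estimates are proved in the Appendix.

\section{Proof of Theorem \ref{th1}}

We regard $\mathbb{C}$ as the Euclidean plane and work with
real-linear maps on it. A complex number is identified with
multiplication by that number, and $Jy=\bar y$. For $|\xi|<1$, put
\[
G(\xi)=\frac{I-\xi J}{(1-|\xi|^2)^{1/2}} .
\]
Since $J\xi=\bar\xi J$ and $J^2=I$, we have
\begin{equation}\label{rules}
G(\xi)^{-1}=G(-\xi),\qquad JG(\xi)J=G(\bar\xi),\qquad
\lambda G(\xi)\lambda^{-1}=G(\lambda^2\xi)\quad(|\lambda|=1).
\end{equation}
On $\mathbb{T}$ one has $\phi_j=z^j\overline{\phi_j^*}$, so
\eqref{recur} reads
\begin{equation}\label{step}
\phi_{j+1}^*(z)=G(\gamma_jz^{j+1})\,\phi_j^*(z),\qquad z\in\mathbb{T}.
\end{equation}
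Given $a_k\in(-1,1)$ and $z\in\mathbb{T}$, define
\[
G_k(z)=G(a_kz^k),\qquad T_n(z)=G_n(z)\cdots G_1(z),\qquad T_0(z)=I .
\]
This is the product that defines the $SU(1,1)$ nonlinear Fourier
transform \cite{tt}. By \eqref{rules},
\begin{equation}\label{conj}
T_n(\bar z)=JT_n(z)J .
\end{equation}
The first lemma is the counterpart of the reflection and rotation
identities in \cite{dr}.

\begin{lemma}\label{blocks}
Let $z\in\mathbb{T}$ and $\lambda^2=z^{2n+1}$. The polynomials
generated by the parameters \eqref{param} satisfy
\begin{align}
\phi_{2n+1}^*(z)&=\lambda\,T_n(\bar z)^{-1}\,\lambda^{-1}\,T_n(z)1,\label{two}\\
\phi_{3n+1}^*(z)&=\lambda\,T_n(-z)T_n(\bar z)^{-1}\,\lambda^{-1}\,T_n(z)1 .\label{three}
\end{align}
\end{lemma}

\begin{proof}
The first $n$ steps of \eqref{step} give $T_n(z)1$, and the step
$j=2n$ is the identity. For $1\le k\le n$, the steps $j=2n-k$ and
$j=2n+k$ are, by \eqref{rules},
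\[
G(-a_kz^{2n+1-k})=\lambda G_k(\bar z)^{-1}\lambda^{-1}
\quad\text{and}\quad
G((-1)^ka_kz^{2n+1+k})=\lambda G_k(-z)\lambda^{-1}.
\]
Thus the second block contributes $\lambda T_n(\bar
z)^{-1}\lambda^{-1}$ and the third contributes $\lambda
T_n(-z)\lambda^{-1}$.
\end{proof}

Next we simplify \eqref{main}. For $x\ge1$, let
\[
\vartheta(x)=2\beta\ln(2x)-2\arg\Gamma(1+i\beta)=2\beta\ln x+O(\beta),
\qquad p(x)=\frac{i\beta}{x}\,e^{-i\vartheta(x)} .
\]
The identities $\Gamma(1+i\beta)=i\beta\Gamma(i\beta)$ and
$\Gamma(1-i\beta)=\overline{\Gamma(1+i\beta)}$ give
$(2k)^{2i\beta}\Gamma(1-i\beta)/\Gamma(i\beta)=i\beta
e^{i\vartheta(k)}$. Hence
\begin{equation}\label{split}
m_k=\frac{2\beta}{k}\sin\left(\frac{\pi k}{2}+\vartheta(k)\right),
\qquad m_ki^k=p(k)+(-1)^k\,\overline{p(k)} .
\end{equation}
The sequence $m_kz^k$ therefore resonates at $z=\pm i$. The solution
at $z=i$ will be modeled by a shear followed by a rotation:
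\begin{equation}\label{W}
W(x)y=e^{-i\vartheta(x)/2}\bigl(y-\vartheta(x)\Im y\bigr).
\end{equation}
Its inverse is
\begin{equation}\label{Winv}
W(x)^{-1}y=v+\vartheta(x)\Im v,\qquad v=e^{i\vartheta(x)/2}y,
\end{equation}
and $\|W(x)^{\pm1}\|\le1+|\vartheta(x)|$.

\begin{lemma}\label{res}
Let $a_k=m_k$ for $k\ge2$. There are a real number $a_1=O(\beta)$ and
a map $K=I+O(\beta)$ such that $K1$ is real and
\[
T_N(i)=(I+O(\beta))\,W(N)K\qquad\text{for all }N\ge1 .
\]
\end{lemma}

We fix this $a_1$ from now on. Since $|m_1|\le2\beta$, we have
$a_1=m_1+O(\epsilon)$. The last lemma says that at distance $|t|$ from
the resonance, $T_n$ follows the resonant solution for about $1/|t|$
steps and then hardly changes.

\begin{lemma}\label{freeze}
Let $n\ge1$, $|t|\le\pi/2$, and $N=\min(n,\lfloor2/|t|\rfloor)$, with
$N=n$ if $t=0$. Then
\[
T_n(ie^{it})=(I+O(\beta))\,T_N(i).
\]
\end{lemma}

Note that $N\ge1$ and that $N$ is the same for $t$ and $-t$.

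\begin{proof}[Proof of Theorem \ref{th1}]
Generate polynomials from the parameters \eqref{param} and put
$w^{(n)}=(2\pi)^{-1}|\phi_{3n+1}^*|^{-2}$. By \eqref{bs}, this is a
probability weight with Schur parameters \eqref{param}. The
polynomials have real coefficients, so it is enough to consider
$z=ie^{it}$ with $|t|\le\pi/2$. Lemmas \ref{res} and \ref{freeze} give
\begin{equation}\label{key}
T_n(ie^{\pm it})=(I+O(\beta))\,W(N)K .
\end{equation}
The shear in \eqref{W} fixes the real number $K1=1+O(\beta)$.
Therefore
\begin{equation}\label{first}
T_n(z)1=e^{-i\vartheta(N)/2}+O(\beta).
\end{equation}

We first prove \eqref{stek}. The conjugate of $-z$ is $ie^{-it}$, so
\eqref{conj} and \eqref{key} yield
\[
T_n(-z)T_n(\bar z)^{-1}=J\,T_n(ie^{-it})\,T_n(ie^{it})^{-1}J=I+O(\beta),
\]
because the common factor $W(N)K$ cancels. Now \eqref{three} and
\eqref{first} show that $|\phi_{3n+1}^*(z)|=1+O(\beta)$, which is
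\eqref{stek}.

We turn to \eqref{growth}. By \eqref{two} and \eqref{conj}, and then by
\eqref{key} and \eqref{first},
\begin{equation}\label{size}
|\phi_{2n+1}(z)|=\Bigl|T_n(z)^{-1}\bigl(\lambda\,\overline{T_n(z)1}\bigr)\Bigr|
\sim\Bigl|W(N)^{-1}\bigl(\lambda e^{i\vartheta(N)/2}+O(\beta)\bigr)\Bigr| .
\end{equation}
The right-hand side is $\lesssim1+|\vartheta(N)|\lesssim1+\beta\ln n$,
which is the upper bound. For the lower bound, let $|t|\le\pi/(2n)$,
so that $N=n$, and take $\lambda=e^{i(n+1/2)(\pi/2+t)}$. The argument
of $\lambda$ then runs over an interval longer than $\pi$, so
$\lambda e^{i\vartheta(n)}=\pm i$ for some such $t$. At this point
\eqref{Winv} applies with $v=\pm i+O(\beta)$, and \eqref{size} becomes
\[
|\phi_{2n+1}(z)|\sim\bigl|i+\vartheta(n)+O\bigl(\beta(1+|\vartheta(n)|)\bigr)\bigr|
\sim1+\beta\ln n . \qedhere
\]
\end{proof}

\section{Appendix: estimates for the transfer matrices,\\ proofs of Lemma \ref{res} and Lemma \ref{freeze}}

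\subsection{Setup}
Directly from the definitions,
\begin{equation}\label{basic}
|p(x)|=\frac\beta x,\quad |p'(x)|\lesssim\frac{\beta}{x^2},\qquad
G(\xi)=I-\xi J+O(|\xi|^2),\quad \|G(\xi)^{\pm1}\|\le e^{2|\xi|}
\quad(|\xi|\le1/2).
\end{equation}
Expanding a product of maps gives
\begin{equation}\label{prod}
\Bigl\|\prod_k(I+E_k)-I\Bigr\|\le\exp\Bigl(\sum_k\|E_k\|\Bigr)-1 .
\end{equation}
We will compare solutions by variation of constants. Given maps $A_k$
and invertible maps $Y_k$, put $E_k=Y_k^{-1}(A_kY_{k-1}-Y_k)$. Then
$A_k=Y_k(I+E_k)Y_{k-1}^{-1}$, and \eqref{prod} shows that
\begin{equation}\label{compare}
A_n\cdots A_{l+1}=Y_n(I+O(\eta))Y_l^{-1}\qquad\text{if}\quad
\eta=\sum_{k=l+1}^n\|E_k\|\le1 .
\end{equation}

\subsection{The resonance point}

\begin{proof}[Proof of Lemma \ref{res}]
The model \eqref{W} solves the equation
\begin{equation}\label{ode}
W'(x)=-p(x)JW(x).
\end{equation}
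Indeed, write $Wy=e^{-i\vartheta/2}v$ with $v=y-\vartheta\Im y$. Since
$\vartheta'=2\beta/x$ and $\Im v=\Im y$,
\[
W'y=\frac\beta x\,e^{-i\vartheta/2}(-iv-2\Im v)
=-\frac{i\beta}x\,e^{-i\vartheta/2}\,\bar v=-p\,\overline{Wy}.
\]
Let $k\ge2$. By \eqref{ode}, \eqref{basic} and Gronwall's inequality,
$W(x)W(k-1)^{-1}=I+O(\beta/k)$ for $k-1\le x\le k+1$. Integrating
\eqref{ode} over this interval, we get
\[
W(k+1)W(k-1)^{-1}=I-2p(k)J+O(\beta k^{-2}).
\]
Write $G_k=G_k(i)$. In two consecutive steps the alternating terms of
\eqref{split} cancel up to $O(\beta k^{-2})$, so
\[
G_{k+1}G_k=I-(m_ki^k+m_{k+1}i^{k+1})J+O(\beta^2k^{-2})
=I-2p(k)J+O(\beta k^{-2}).
\]
Since $\|W(x)^{\pm1}\|\le1+|\vartheta(x)|\lesssim x^{1/8}$, the last two
formulas imply
\[
W(k+1)^{-1}G_{k+1}G_kW(k-1)=I+E_k,\qquad \|E_k\|\lesssim\beta k^{-7/4}.
\]
Thus, for odd $N$,
\[
T_N(i)=W(N)V_NG_1,\qquad V_N=(I+E_{N-1})\cdots(I+E_4)(I+E_2)\,W(1)^{-1},
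\]
where $V_1=W(1)^{-1}=I+O(\beta)$. By \eqref{prod}, the maps $V_N$
converge to a map $V=I+O(\beta)$, and
$V_NV^{-1}=I+O(\beta N^{-3/4})$.

The map $V$ does not depend on $a_1$. Let $u=V^{-1}1=1+O(\beta)$ and
choose
\[
a_1=-\frac{\Im u}{\Re u}=O(\beta),\qquad K=VG_1=I+O(\beta).
\]
Then $G_11=(1-ia_1)(1-a_1^2)^{-1/2}$ is a real multiple of $u$, so
$K1$ is real. For odd $N$, we obtain
\[
T_N(i)=\bigl(W(N)\,V_NV^{-1}\,W(N)^{-1}\bigr)W(N)K
=\bigl(I+O(\beta N^{-1/2})\bigr)W(N)K .
\]
The case of even $N$ follows from that of $N-1$, because $G_N$ and
$W(N-1)W(N)^{-1}$ are both $I+O(\beta)$.
\end{proof}

\subsection{The other points of the circle}

\begin{proof}[Proof of Lemma \ref{freeze}]
Let $z=ie^{it}$. Recall that $|a_1|\lesssim\beta$ and
$|a_k|\le2\beta/k$ for $k\ge2$. We apply \eqref{compare} with
$A_k=G_k(z)$ on two ranges of $k$.

\subsubsection{The range $k\le N$}
Take $Y_k=T_k(i)T_N(i)^{-1}=(G_N(i)\cdots G_{k+1}(i))^{-1}$ for $0\le
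k\le N$. Then
\[
E_k=Y_k^{-1}\bigl(G_k(z)-G_k(i)\bigr)Y_{k-1},\qquad
\|G_k(z)-G_k(i)\|\lesssim|a_k|\,|z^k-i^k|\lesssim\beta|t| .
\]
By \eqref{basic}, both $\|Y_k^{-1}\|$ and $\|Y_{k-1}\|$ are at most
\[
\exp\Bigl(2\sum_{j=k}^N|a_j|\Bigr)\lesssim(N/k)^{4\beta}\le(N/k)^{1/4}.
\]
Hence $\eta\lesssim\beta|t|\sum_{k=1}^N(N/k)^{1/2}\le2\beta|t|N\le4\beta$.
Since $Y_N=I$ and $Y_0^{-1}=T_N(i)$, formula \eqref{compare} gives
\begin{equation}\label{low}
T_N(z)=(I+O(\beta))\,T_N(i).
\end{equation}
This proves the lemma if $N=n$.

\subsubsection{The range $N<k\le n$}
If $N<n$, then $t\neq0$ and $N=\lfloor2/|t|\rfloor\ge1/|t|$. For $k\ge
N$, consider the tails
\[
Q_k=\sum_{j>k}a_jz^j=\sum_{j>k}\Bigl(p(j)e^{ijt}+\overline{p(j)}\,(-e^{it})^j\Bigr),
\]
where we used \eqref{split}. The partial sums of $e^{ijt}$ and of
$(-e^{it})^j$ are $O(1/|t|)$. The function $p$ tends to zero and has
variation $O(\beta/k)$ on $[k,\infty)$. Summation by parts shows that
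the series converges and that
\[
|Q_k|\lesssim\frac{\beta}{k|t|}\le\beta .
\]
Take $Y_k=I+Q_kJ=I+O(\beta)$. As $Q_{k-1}-a_kz^k=Q_k$, the first-order
terms cancel in $G_k(z)Y_{k-1}-Y_k$, and
\[
\|E_k\|\lesssim a_k^2+|a_kQ_{k-1}|\lesssim\frac{\beta^2}{k^2|t|},
\qquad k>N .
\]
Hence $\eta\lesssim\beta^2/(N|t|)\le\beta^2$, and \eqref{compare} gives
$G_n(z)\cdots G_{N+1}(z)=I+O(\beta)$. Multiplying \eqref{low} on the
left by this product completes the proof.
\end{proof}

\end{document}
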